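# Exact low-temperature resistivity for a model with van Hove singularities on the Fermi line.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading low-temperature resistivity $\rho$ of the $t$–$t'$ Hubbard model at the van Hove filling, as given by the linearized Boltzmann equation. Earlier analytic work relied on trial functions, which bound $\rho$ only from above. We prove that $\rho/[T^2\ln(1/T)]$ has a limit as $T\to0$ and express it through an explicit one-dimensional variational problem. The limit is strictly positive for every rational and for almost every real $t'/t$ in $(0,1/2)$. For all $t'/t$ in this range $\rho\ge{\rm const}\cdot T^2\sqrt{\ln(1/T)}$, so the cold parts of the Fermi line never restore the $T^2$ law. The coefficient of $T^2\ln(1/T)$ vanishes at least linearly as $t'\to0$.

## I. Introduction.

A short quasiparticle lifetime does not imply a large resistivity, because the current can avoid strongly scattered states. Hlubina and Rice [1] made this point for two models with hot spots. For nearly antiferromagnetic Fermi liquids they found a trial function which short-circuits the hot spots. For a Fermi line passing through saddle points they used the standard ansatz $\Phi=v_x$. Their preprint gives $\rho\propto T^2\ln(1/T)$. The journal version gives $T^2\ln^2(1/T)$, and Hlubina [2] later arrived at a single logarithm (see the account in Ref. [3]).

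The logarithm comes from collisions of three cold electrons with one hot electron. Mousatov, Berg, and Hartnoll [4] and Stangier, Berg, and Schmalian [3] argued that such collisions control $\rho$ if every point of the Fermi line takes part in them. Numerical solutions at finite temperature, with impurities, were given in Refs. [5,6].

To our knowledge, none of these works bounds $\rho$ from below. It has therefore remained open whether a better distribution function removes the logarithm, and what the true coefficient is. The participation criterion cannot decide this: in Section II we exhibit a set of collisions which involves every cold point and yet fails to relax the current.

In Section II we solve the kinematics in closed form and state the results. In Section III we prove asymptotically equal upper and lower bounds, the latter for an arbitrary function of momentum and energy. In Section IV we study the resulting coefficient.

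## II. Model with van Hove singularities on the Fermi line.

### A. Variational problem.

We set the lattice constant and $2t$ equal to one, and write $s=2t'/t\in(0,1)$, $c=\sqrt{1-s^2}$, and $L=\ln(1/T)$. The chemical potential is held at the saddle-point energy, so that for $\mathbf k=(x,y)$

$$\varepsilon=-\cos x-\cos y+s(1+\cos x\cos y).$$

The electrons interact through an on-site repulsion $g$, treated by the golden rule. As part of the model we keep only states with $|\varepsilon|\le\Lambda$, where $\Lambda$ is any sufficiently small constant. The results do not depend on $\Lambda$.

The nonequilibrium function $\Phi$ may be taken odd in $x$ and even in $y$. We reverse the two outgoing momenta, so that $\sum\mathbf k_i=0$ modulo the reciprocal lattice and $\Delta\Phi=\sum_{i=1}^4\Phi(\mathbf k_i)$. Put $e=\varepsilon/T$ and $w(e)=1/[2\cosh(e/2)]$. The variational principle [7], including spin and with $\rho_0$ the resistance quantum $\hbar/({\rm charge})^2$, reads

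$$\frac{\rho}{\rho_0}=\frac{g^2T^2}{16\pi}\inf_{\Phi\in L^2}\frac{Q}{X^2},\qquad X=\frac1T\int d\mathbf k\,w^2v_x\Phi,\tag{1}$$

$$Q=\frac1{T^3}\int d\mathbf k_1d\mathbf k_2d\mathbf k_3\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\prod_iw(e_i)\,(\Delta\Phi)^2 .$$

Constants $C$ may depend on $s$ and on fixed auxiliary parameters, but never on $T$. In the lower bound they are also independent of $\Phi$.

### B. Kinematics.

Let $u=\tan(x/2)$, $z=\tan(y/2)$, and $\kappa=(1-s)/c$. Then

$$\varepsilon=\frac{2(1+s)(u^2z^2-\kappa^2)}{(1+u^2)(1+z^2)},$$

so the Fermi line consists of two branches $uz=\pm\kappa$. They cross at the saddle points $(\pi,0)$ and $(0,\pi)$, which we call hot. All other points are cold. We write $\mathbf r$ for the displacement from the nearest saddle point.

We use the coordinates $\theta=\frac12\ln|u/z|$ and $e$. On the Fermi line in the first quadrant,

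$$u=\sqrt\kappa\,e^{\theta},\quad z=\sqrt\kappa\,e^{-\theta},\quad \mathbf v=c(\sin y,\sin x),\quad d\mathbf k\,\delta(\varepsilon)=d\theta/c .$$

The ratio $v_x/v_y$ decreases from $1/\kappa$ to $\kappa$ with nonzero derivative. Thus the cold Fermi line is curved, and only $\pm\mathbf k$ have parallel velocities. No cold tangent is parallel to a tangent at a saddle point. Each saddle point contributes $(2/c)\ln(1/|\varepsilon|)$ to $\int d\mathbf k\,\delta(\varepsilon_{\mathbf k}-\varepsilon)$.

On the Fermi line the Hessian of $\varepsilon$ has determinant $c^2\cos x\cos y-s^2\sin^2x\sin^2y$. This equals $-c^2$ at the saddle points. Elsewhere it has the sign of $c^2(1-u^4)(1-z^4)-16s^2\kappa^2\le-12s^2\kappa^2$. So the Hessian is nondegenerate for $|\varepsilon|\le\Lambda$. The Hessian of $\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4$ then has rank at least four, and the measure $\delta(\cdots)\,d\mathbf k_1d\mathbf k_2d\mathbf k_3$ is finite.

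Consider a collision with $\mathbf k_4=(0,\pi)$ and three cold momenta. Two of them, say $\mathbf k_1$ and $\mathbf k_2$, lie on the same branch $uz=\sigma\kappa$. With $P=u_1u_2$, the addition formula for the tangent gives

$$u_3=-\frac{u_1+u_2}{1-P},\qquad u_3z_3=\frac{\sigma(\kappa^2-P)}{\kappa(1-P)} .$$

The choice $u_3z_3=\sigma\kappa$ gives $P=0$, which is not cold. The choice $u_3z_3=-\sigma\kappa$ gives $P=1-s$. Hence $\mathbf k_1$ and $\mathbf k_2$ lie in one quadrant, $\mathbf k_3$ lies in its image under $x\to-x$, and

$$\theta_1=\theta,\qquad\theta_2=-\theta-\alpha,\qquad\theta_3=p(\theta)=\theta+\beta+\ln(1+ce^{-2\theta}).\tag{2}$$

Here $\alpha=-\ln c$ and $\beta=-\ln s$. The collisions for the other saddle point follow from $x\leftrightarrow y$.

For $\Phi={\rm sgn}(x)F(\theta)$, the values of $\Delta\Phi$ in the two families are, up to sign,

$$\begin{aligned}R_1(\theta)&=F(\theta)+F(-\theta-\alpha)-F(p(\theta)),\\ R_2(\theta)&=F(-\theta)+F(\theta+\alpha)+F(-p(\theta)).\end{aligned}\tag{3}$$

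Substitution of (2) also gives

$$|\mathbf v_2\times\mathbf v_3|=\frac{4c^2}{sW},\qquad W=\cosh2p(\theta)+\frac1c .$$

There are three choices for the momentum on the other branch, four quadrants, and two orderings of the pair. Therefore

$$\int d\mathbf k_1d\mathbf k_2\,\delta(\varepsilon_1)\delta(\varepsilon_2)\delta(\varepsilon_3)(\Delta\Phi)^2=\frac{6s}{c^3}\int_{-\alpha/2}^\infty WR_j^2\,d\theta .\tag{4}$$

Every cold point takes part in the first family. Nevertheless $R_1\equiv0$ for any $F$ which is odd about $-\alpha/2$ and supported in $|\theta+\alpha/2|<\ln(2/s)$, and such an $F$ generally carries current. A lower bound must therefore use both families together.

### C. Results.

Define

$$\Pi=x-\pi\,{\rm sgn}(x)\ \ (\theta>0),\qquad\Pi=x\ \ (\theta<0).$$

Near either saddle point $\Pi=r_x$. We write $\Pi(\theta)$ for its value on the Fermi line in the first quadrant. Let $\mathcal T$ be the set of continuous functions $F$ which equal $m\Pi$ for large $|\theta|$, with one constant $m$ at both ends. Put $Y(\theta)=1/\cosh(\theta-\frac12\ln\kappa)$, which equals $v_x/c$, and

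$$\mathcal Q(F)=\int_{-\alpha/2}^\infty W\,(R_1^2+R_2^2)\,d\theta,\qquad \mathcal A(s)=\inf_{F\in\mathcal T}\frac{\mathcal Q(F)}{\left(\int YF\,d\theta\right)^2}.\tag{5}$$

By uniform approximation, smooth $F$ give the same infimum. We prove four statements.

**(i)** For every $0<s<1$,

$$\boxed{\ \lim_{T\to0}\frac{\rho}{\rho_0\,g^2T^2\ln(1/T)}=\frac{\pi s}{8c^4}\,\mathcal A(s).\ }\tag{6}$$

**(ii)** We have $\mathcal A(s)>0$ if, for some $\tau$ and all integers $q\ge1$ and $n$,

$$|q\alpha-n\beta|\ge q^{-\tau}/C.\tag{7}$$

This condition holds for every rational $s$ and for almost every real $s$.

**(iii)** For every $0<s<1$ and small $T$, $\rho/\rho_0\ge g^2T^2\sqrt{\ln(1/T)}/C$.

**(iv)** $\mathcal A(s)$ stays bounded as $s\to0$.

## III. Resistivity.

### A. Upper bound.

Take a smooth $F\in\mathcal T$. Extend ${\rm sgn}(x)F$ to a smooth $\Phi$ which equals $mr_x$ near both saddle points. Then $X\to4\int YF$.

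Since the collision measure is finite, states with $|\varepsilon|>TL^2$ contribute to $Q$ less than any power of $T$. Using a partition of unity, it suffices to study neighborhoods of collisions on the Fermi line. These are of five kinds.

(a) *Three, and hence four, hot momenta.* Nearby, $\Delta\Phi=m\sum r_x=0$.

(b) *Four cold momenta whose velocities are not all parallel.* The four energies are independent coordinates, and the contribution is $O(1)$.

(c) *One hot momentum.* For fixed $\mathbf k_4$ the three cold energies are independent coordinates. The remaining integral is smooth in $\mathbf k_4$ and in these energies, and tends to (4). The integral of $\prod w$ over three energies is $2\pi^2/3$. The hot density of states gives $2L/c$, and any of the four electrons may be hot. The total is

$$\frac{32\pi^2s}{c^4}\,L\,\mathcal Q(F)+O(1).\tag{8}$$

(d) *Two hot momenta.* A cold pair cannot sum to $(\pi,\pi)$, since that would give $|u_2z_2|=1/\kappa$. So both hot momenta are at the same saddle point, and the cold pair is $(\mathbf k,-\mathbf k)$.

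(e) *Four cold momenta with parallel velocities.* They are $(\mathbf k,\mathbf k,-\mathbf k,-\mathbf k)$, because neither $2\mathbf k$ nor $4\mathbf k$ vanishes at a cold point.

In (d) and (e) a cold pair has small total momentum $\mathbf q$, and $|\Delta\Phi|\le C|\mathbf q|$. In (e) there are two small pair sums $\mathbf q,\mathbf q'$. We let $\mathbf q$ be the larger, and note that $|\Delta\Phi|\le C|\mathbf q||\mathbf q'|$.

Suppose first that $|\mathbf q|\ge TL^3$. Then $\mathbf q$ is nearly tangent to the Fermi line. By curvature, the map $\mathbf k\mapsto(\varepsilon_{\mathbf k},\varepsilon_{\mathbf k-\mathbf q})$ has Jacobian at least $|\mathbf q|/C$ and bounded multiplicity. Integration over this pair gives at most $CT/|\mathbf q|$. Calling the other pair $\mathbf k_3,\mathbf k_4$, the contribution is at most

$$CT^{-2}\int d\mathbf k_3\,d\mathbf k_4\,w(e_3)w(e_4)\,|\mathbf k_3+\mathbf k_4| .$$

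This is $O(1)$ in case (e). In case (d) it is at most $C\zeta L$, where $\zeta$ is the arbitrarily small radius of the hot neighborhood.

Suppose next that $|\mathbf q|<TL^3$. In case (e), finiteness of the measure gives $O(T^{-3}(TL^3)^4)$. In case (d) the energy $\delta$-function removes one component of $\mathbf q$, and one cold factor $w$ supplies a factor $T$. This gives $O(T^{-2}(TL^3)^3)$. Both terms vanish as $T\to0$.

Thus $Q$ equals (8) up to $o(L)$. By (1), the upper limit in (6) is at most the right-hand side.

### B. Constraints on the distribution function.

From now on $\Phi$ is arbitrary, with $Q<\infty$. Fix $K\ge3$.

Call a collision *regular* if its four velocities are nonzero and pairwise nonparallel. Near such a collision, any two $\theta$'s and any three $e$'s are coordinates. The measure in $Q$ is comparable to

$$\prod_iw(e_i)\;\frac{d\theta_1\,d\theta_2\,de_1\,de_2\,de_3}{|\mathbf v_3\times\mathbf v_4|}.\tag{9}$$

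Since $\Phi_1=\Delta\Phi-\Phi_2-\Phi_3-\Phi_4$, a mean-square bound on three partners passes to the fourth at a cost $CQ$.

Every cold point lies in a regular collision. To see this, take it as $\mathbf k_1$ in (2) or in the mirror family, with $\theta\ne-\alpha/2$. Then move $\mathbf k_4$ slightly off the saddle point, adjusting $\mathbf k_2$ and $\mathbf k_3$.

**1. Vicinity of the saddle points.** Let $S_\lambda$ be the shell $a\lambda\le|\mathbf r|\le\lambda$, $|e|\le K$, with $a$ a small constant. Let $Q_\lambda$ be the part of $Q$ with all four momenta in $S_\lambda$. We claim that, when $\lambda$ and $T/\lambda^2$ are small enough,

$$\min_m\ \lambda^{-2}\int_{S_\lambda}d\theta\,de\,(\Phi-mr_x)^2\le CQ_\lambda .\tag{10}$$

Suppose not. Then there is a sequence with $\lambda\to0$, $T/\lambda^2\to0$, and $Q_\lambda\to0$, along which $\phi=(\Phi-mr_x)/\lambda$ has unit norm and is orthogonal to $r_x$.

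In the limit the shell consists of four lines $\mathbf r=\lambda\tau_j\mathbf d_j$, $a\le|\tau_j|\le1$. The unit vectors $\mathbf d_j$ point along $(1,\pm\kappa)$ and $(\pm\kappa,1)$. We use collisions with one electron on each line, so that $\sum\tau_j\mathbf d_j=0$. By (9), $Q_\lambda$ controls $\int(\sum\phi_j)^2d\tau_1d\tau_2\,d^3e$ uniformly.

The directions obey $\mathbf d_1=s\mathbf d_2+c\,\mathbf d_3$ and the relations obtained from it by symmetry. Since $s,c<1$, for small $a$ every point of the shell has partners strictly inside the shell. Average the collision identity over these partners with a smooth weight. This expresses $\phi$ as an integral transform of itself with a uniformly smooth kernel, plus a term of norm $O(Q_\lambda^{1/2})$. A subsequence therefore converges strongly to a smooth $\phi$ of unit norm, with $\sum\phi_j=0$ in all these collisions.

Varying the energies shows that $\partial_e\phi_j=b_j$ is independent of $e$, with $b_1=b_2=-b_3=-b_4$. Choosing another pair as incoming gives $b_j=0$.

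Next, differentiate along the three directions in which one of the other $\tau$'s is constant. This gives $\phi_j'''=0$. By oddness,

$$\phi_j=B_j\tau+{\rm sgn}(\tau)(A_j+C_j\tau^2).$$

For small $a$ there are two open sets of collisions differing only in the sign of $\tau_j$. Subtracting the two polynomial identities gives $A_j=C_j=0$. The remaining identity $\sum B_j\tau_j=0$ makes $\phi$ a linear function of $\mathbf r$, and by symmetry a multiple of $r_x$. This contradicts the normalization and proves (10).

Apply (10) to the overlapping shells $\lambda_n=2^{-n}\lambda_0$. The minimizers obey $|m_{n+1}-m_n|^2\le C(Q_{\lambda_n}+Q_{\lambda_{n+1}})$, and $\sum Q_{\lambda_n}\le CQ$. Linear interpolation gives a function $m(|\theta|)$ and a constant $\Theta$ such that

$$\int_{\Theta\le|\theta|\le L/2-C}d\theta\left[m'^2+e^{2|\theta|}\int_{|e|\le K}de\,(\Phi-m\Pi)^2\right]\le CQ.\tag{11}$$

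**2. Umklapp.** Let $m_0=m(\Theta)$. By (11), the squared norm of $\Phi-m_0\Pi$ is at most $CQ$ on any fixed range $\Theta\le|\theta|\le\Theta'$, $|e|\le K$.

For a point with $0\le|\theta|\le\Theta$, use a regular collision close to the first family if $\theta>0$, and close to the second if $\theta<0$. By (2), all three partners have $|\theta|$ larger by at least $\frac12\min(\alpha,\beta)$. Momentum conservation gives $\Delta\Pi=0$ exactly. Finitely many such steps extend the bound on $\Phi-m_0\Pi$ to $|\theta|\le\Theta$.

Now take collisions close to (2) with $\theta$ slightly negative. For these $\Delta\Pi=\pi$, so $m_0^2\le CQ$. Consequently $m^2\le CLQ$ throughout, and for fixed $\Theta'$,

$$\int_{|\theta|\le\Theta',\,|e|\le K}\Phi^2\,d\theta\,de\le CQ,\qquad\int_{S_\lambda}\Phi^2\,d\theta\,de\le C\lambda^2LQ.\tag{12}$$

**3. Large energies.** Every point of the Fermi line, including the saddle points, has a collision with three cold partners whose velocities are pairwise nonparallel. By compactness, all states with $|\varepsilon|\le\Lambda$ have such partners in a fixed range $|\theta|\le\Theta'$.

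For a state in the layer $n\le|e|<n+1$, choose partners with $|e_j|=n/3+O(1)$, with signs such that $\prod w\ge e^{-n}/C$. Let $I_n$ be $T^{-1}\int\Phi^2d\mathbf k$ over the part of this layer with $|\theta|\le\Theta'$. Then

$$I_n\le Ce^nQ+C\max_{j\le n/3+C}I_j .$$

Induction, started from (12) with a large fixed $K$, gives $I_n\le Ce^nQ$. A whole layer has area at most $CTL$. One more application of the same step, summed over $n$, gives

$$T^{-1}\int d\mathbf k\;e^{-3|e|/2}\,\Phi^2\le CLQ.\tag{13}$$

**4. Small-angle scattering.** We now use the processes responsible for the $T^{3/2}$ decay rate of cold electrons [1,8]. Put $\ell=L^{3/4}$, and write $A\preceq B$ for $A\le T^{-o(1)}B$. For $|\theta|,|e|\le3\ell$, all geometric factors and Fermi factors are $e^{O(\ell)}=T^{-o(1)}$.

Let $T^{1/4}\le\lambda\le\exp(-L^{4/5})$. Consider scattering from $(\theta,e)$ to $(\theta+\vartheta,e')$, with $\lambda\le\vartheta\le2\lambda$ and $|e-e'|\le2$. The momentum transfer is parallel to neither line through a given saddle point. It can therefore be absorbed by a pair with one electron on each line, at distances $\lambda e^{O(\ell)}$ and with energies at most $K$.

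For this pair $|\mathbf v_3\times\mathbf v_4|\le C\lambda^2$. As $\vartheta$ varies, its coordinates obey $|d\theta_{3,4}/d\vartheta|\simeq1/\vartheta$. Thus (9) and (12) give

$$\int d\theta\,de\,de'\int_\lambda^{2\lambda}\frac{d\vartheta}{\lambda}\,\big[\Phi(\theta,e)-\Phi(\theta+\vartheta,e')\big]^2\preceq\lambda Q .$$

Chain $N=\lceil\ell\rceil$ such steps, with the $j$th energy uniform in the unit interval centered at $e(1-j/N)$. Let $\bar\Phi(\theta)=\int_{-1/2}^{1/2}\Phi\,de$, and let $U_\lambda$ denote the average over the $N$ shifts of $\theta$. Then $F_\lambda=U_\lambda\bar\Phi$ satisfies

$$\int_{|\theta|\le2\ell,\ |e|\le\ell}d\theta\,de\,\big[\Phi-F_\lambda(\theta)\big]^2\preceq\lambda Q.\tag{14}$$

The kernel of $U_\lambda$ and its derivative have $L^2$ norms at most $C\lambda^{-1/2}$ and $C\lambda^{-3/2}$. Moreover,

$$U_\lambda-U_{2\lambda}=U_\lambda(1-U_{2\lambda})-U_{2\lambda}(1-U_\lambda).$$

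With (14) this gives $|F_\lambda-F_{2\lambda}|\preceq Q^{1/2}$. Summing over dyadic scales up to the largest $\lambda$, we find for $|\theta|\le\ell$

$$|F_\lambda|\preceq Q^{1/2},\qquad|F_\lambda'|\preceq\lambda^{-3/2}Q^{1/2}.\tag{15}$$

### C. Lower bound.

Fix $0<\eta<1/8$ and let $F=F_\lambda$ with $\lambda=T^\eta$. In $X$, the regions $|e|>\ell$ and $|\theta|>\ell$ are negligible by (13) and the Cauchy–Schwarz inequality. In the second region we use $|\mathbf v|\le Ce^{-\ell}$. Then (14) gives

$$X=4\int_{-\ell}^{\ell}YF\,d\theta+o\big(\sqrt{Q/L}\big).\tag{16}$$

In $Q$ we keep only collisions close to the two families of Section II B, subject to these conditions:

- all four energies obey $|e_j|\le K$;
- the hot electron has $T^{1/2-\eta}\le|\mathbf r|\le T^{2\eta}$;
- the parameter obeys $-\alpha/2+T^{\eta/2}\le\theta\le\ell-C$.

The range of $|\mathbf r|$ carries a fraction $1-6\eta$ of the hot density of states. The cold momenta differ from (2) by $\preceq T^{2\eta}$. Replacing $\Delta\Phi$ by $\pm R_j[F]$ causes three errors.

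First, we replace $\Phi$ by $F$ at the cold momenta. Since $p'=\tanh(\theta+\alpha/2)$, their marginal densities are $\preceq T^{-\eta/2}$. By (14) the mean-square error is $\preceq T^{\eta/2}Q$.

Second, we move the cold momenta to the positions (2). By (15) this costs $\preceq T^{\eta}Q$.

Third, we drop the hot term. By (12) this costs $\preceq T^{4\eta}Q$.

Finally, by (15), the omitted interval next to $-\alpha/2$ contributes $\preceq T^{\eta/2}Q$ to $\mathcal Q$. Let $\mathcal Q_\ell$ denote the integral (5) cut off at $\ell-C$. Counting as in (8), we obtain

$$(1-6\eta)(1-\delta_K)\,\frac{32\pi^2s}{c^4}\,L\,\mathcal Q_\ell(F)\le[1+o(1)]\,Q,\tag{17}$$

where $\delta_K\to0$ as $K\to\infty$.

It remains to turn $F$ into a member of $\mathcal T$. Let $\sqrt L\le b\le\ell/3$. Choose $\chi(|\theta|)\in[0,1]$ equal to 1 below $b$ and to 0 above $2b$, with $|\chi'|\le C/b$. Define $\tilde m=m$ below $b$, and continue it by $\tilde m'=\chi m'$. Put $\tilde F=F$ for $|\theta|\le b$ and

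$$\tilde F=\chi\,(F-m\Pi)+\tilde m\,\Pi\qquad(|\theta|>b).$$

Then $\tilde F\in\mathcal T$, and (16) holds with $\int Y\tilde F$ in place of the truncated integral.

For large $\theta$ the three values of $|\theta_j|$ in (2) differ by bounded amounts, $W\le Ce^{2\theta}$, and $R[\Pi]=0$. Hence $R[\tilde F]-\chi R[F]$ is bounded by $C/b$ times nearby values of $|F-m\Pi|$ and local integrals of $e^{-\theta}|m'|$. Equations (11) and (14) then give

$$\mathcal Q(\tilde F)^{1/2}\le\mathcal Q_\ell(F)^{1/2}+CQ^{1/2}/b.\tag{18}$$

Take $b=\ell/3$, so that the last term is $o(\sqrt{Q/L})$. By definition, $\mathcal Q(\tilde F)\ge\mathcal A\,(\int Y\tilde F)^2$. Combining this with (16)–(18), uniformly in $\Phi$,

$$\liminf_{T\to0}\ \inf_\Phi\frac{Q}{LX^2}\ge(1-6\eta)(1-\delta_K)\frac{2\pi^2s}{c^4}\,\mathcal A .$$

We let $\eta\to0$ and $K\to\infty$. The result agrees with the upper bound, which proves (i).

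## IV. Coefficient of the logarithm.

### A. Solution of the adjoint equation.

We bound $\mathcal A$ from below by writing the current as a linear combination of the residuals $R_j$. Set $\mathbf F=(F(\theta),F(-\theta))$. Then (3) reads $\mathbf R=(1-B)\mathbf F$, where

$$(B\mathbf F)_1=F_1(p)-F_2(\theta+\alpha),\qquad(B\mathbf F)_2=-F_2(p)-F_1(\theta+\alpha).$$

By momentum conservation, $\boldsymbol\Pi=(x(\theta)-\pi,\ x(-\theta))$ satisfies $B\boldsymbol\Pi=\boldsymbol\Pi$.

Split $Y(\theta)=Y_1(\theta)+Y_2(-\theta)$ smoothly, with both $Y_j$ supported in $\theta>-\alpha/4$. Moving a bump $\psi$ near $\theta=0$ from the second term to the first changes $\int\mathbf Y\cdot\boldsymbol\Pi$ by $-\pi\int\psi$. This is the umklapp, and it allows us to arrange

$$\int\mathbf Y\cdot\boldsymbol\Pi\,d\theta=0.\tag{19}$$

The adjoint $B^\dagger$ moves supports to the right by at least $\min(\alpha,\beta)$. So $\mathbf G=\sum_{n\ge0}(B^\dagger)^n\mathbf Y$ is a locally finite sum of smooth functions. For $F\in\mathcal T$ the difference $\mathbf F-m\boldsymbol\Pi$ vanishes at large $\theta$. Together with (19), this gives

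$$\int YF\,d\theta=\int\mathbf G\cdot\mathbf R\,d\theta.\tag{20}$$

To estimate $\mathbf G$, use the Sobolev norm of any fixed order of $e^{-5\theta/2}\mathbf G$. On functions supported far to the right, $B^\dagger$ has norm at most $c^{5/2}+s^{5/2}+o(1)<1$. Hence the series converges in all these norms.

Let $B_0$ be $B$ with $p$ replaced by $\theta+\beta$. Since $p-\theta-\beta=O(e^{-2\theta})$, the function

$$\boldsymbol\sigma=e^{-\theta}\big[\mathbf Y+(B^\dagger-B_0^\dagger)\mathbf G\big]$$

decays as $e^{-\theta/2}$, together with all its derivatives. The function $\mathbf H=e^{-\theta}\mathbf G$ obeys $\mathbf H=\boldsymbol\sigma+M\mathbf H$, where

$$(M\mathbf H)_1=sH_1(\theta-\beta)-cH_2(\theta-\alpha),\qquad(M\mathbf H)_2=-sH_2(\theta-\beta)-cH_1(\theta-\alpha).$$

The mixed terms cancel in the square:

$$M^2\mathbf H=c^2\mathbf H(\theta-2\alpha)+s^2\mathbf H(\theta-2\beta).$$

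Since $c^2+s^2=1$, this is the transition operator of a random walk with positive steps $2\alpha$ and $2\beta$. Such a walk visits each unit interval a bounded number of times. Hence $\mathbf H=\sum_nM^{2n}(1+M)\boldsymbol\sigma$ is bounded for every $s$.

Now take $b=\sqrt L$ in Section III C. The residuals of $\tilde F$ vanish for $\theta>2b+C$, and $W\ge e^{2\theta}/C$. Thus (20) gives $(\int Y\tilde F)^2\le Cb\,\mathcal Q(\tilde F)$. By (16)–(18),

$$X^2\le Cb\,(Q/L+Q/b^2)\le CQ/\sqrt L .$$

This proves (iii).

### B. Positivity.

By (20), $\mathcal A^{-1}\le\int|\mathbf G|^2W^{-1}d\theta\le C\int|\mathbf H|^2d\theta$. So it is enough to show $\mathbf H\in L^2$. For ${\rm Im}\,\xi<0$, its Fourier transform is

$$\hat{\mathbf H}(\xi)=\frac{[1+\hat M(\xi)]\,\hat{\boldsymbol\sigma}(\xi)}{1-c^2e^{-2i\alpha\xi}-s^2e^{-2i\beta\xi}}.\tag{21}$$

The numerator is analytic near the real axis and decays faster than any power. The denominator has a simple zero at $\xi=0$. We show that the numerator vanishes there too.

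The matrix $\hat M(0)$ is the reflection which fixes $(-1,\kappa)$. Write $\boldsymbol\Pi=\boldsymbol\Pi_0+\boldsymbol\Pi_1$, with

$$\boldsymbol\Pi_0=2\kappa^{-1/2}e^{-\theta}(-1,\kappa),\qquad\boldsymbol\Pi_1=O(e^{-3\theta}).$$

Since $B_0\boldsymbol\Pi_0=\boldsymbol\Pi_0$, we have $(B-B_0)\boldsymbol\Pi_0=(1-B)\boldsymbol\Pi_1$. Applying this term by term in the series for $\mathbf G$,

$$2\kappa^{-1/2}(-1,\kappa)\cdot\hat{\boldsymbol\sigma}(0)=\int\mathbf Y\cdot\boldsymbol\Pi_0+\int\mathbf G\cdot(1-B)\boldsymbol\Pi_1=\int\mathbf Y\cdot\boldsymbol\Pi=0.$$

So the singularity at $\xi=0$ is removable.

Elsewhere, the real part of the denominator is at least $c^2\sin^2(\alpha\,{\rm Re}\,\xi)+s^2\sin^2(\beta\,{\rm Re}\,\xi)$. Under (7), this has no zero other than ${\rm Re}\,\xi=0$, and it exceeds $|\xi|^{-2\tau}/C$ at large $|\xi|$. The $L^2$ norm of (21) therefore stays bounded as ${\rm Im}\,\xi\to0$. By Plancherel's theorem $\mathbf H\in L^2$, and $\mathcal A>0$.

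Almost every real number satisfies a condition of the form (7), and $\alpha/\beta$ is a smooth function of $s$ with nonzero derivative. So (7) holds for almost every $s$.

For rational $s$ we use a consequence of Baker's theory of linear forms in logarithms [9]. If $a_1,a_2$ are multiplicatively independent positive rationals, then $\ln a_1/\ln a_2$ has a finite irrationality exponent. In lowest terms, $s^2$ and $1-s^2$ have the same denominator. Multiplicative dependence would thus force $s^2=1/2$, which is impossible for rational $s$. This proves (ii).

### C. Small $t'$.

Let $f\ge0$ be a fixed, smooth, even bump supported in $\frac12<|\theta|<1$. The choice $F=f$ gives $\mathcal Q\propto s^{-2}$, which would make (6) diverge as $t/t'$.

Instead take $F=f+h$. Here $h$ is odd, $h(p(\theta))=f(\theta)+f(\theta+\alpha)$ for $\theta>-\alpha/2$, and $h=0$ at all other positive arguments. For small $s$, $h$ is a smooth bump at $|\theta|=\beta+O(1)$ with uniformly bounded derivative.

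Both residuals now vanish for $\theta\le1$. Beyond that,

$$R_1=-R_2=h(\theta)-h(\theta+\alpha)=O(s^2).$$

This is supported on an interval of bounded length, where $W=O(s^{-4})$. Hence $\mathcal Q=O(1)$, while $\int YF\to\int f/\cosh\theta>0$. This proves (iv).

The limit $T\to0$ is taken first, so there is no conflict with the linear resistivity found at $t'=0$ in Ref. [5].

## V. Conclusions.

Restoring units, the Boltzmann resistivity at the van Hove filling is

$$\frac{\rho}{\rho_0}=\left[\frac{\pi s\,\mathcal A(s)}{8(1-s^2)^2}+o(1)\right]\left(\frac{gT}{4t^2}\right)^2\ln\frac tT,\qquad s=\frac{2t'}t .$$

The coefficient is positive for almost all $t'/t$ and for all rational values, including the values $0.28$ and $0.45$ used in Ref. [1]. The single logarithm of Refs. [1,2] is therefore the true asymptotic law for these bands, and no distribution function can short-circuit it.

Three kinds of collisions determine the result. Collisions among hot electrons force $\Phi$ to be close to the momentum near both saddle points. Small-angle collisions with hot pairs remove its energy dependence. Collisions with one hot electron then fix the coefficient through (5). This coefficient is $O(t'/t)$ for small $t'$, whereas the uncorrected bump of Section IV C overestimates it by at least a factor of order $(t/t')^2$.

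We have not evaluated $\mathcal A(s)$ in closed form. Nor have we decided whether it vanishes on the null set where (7) fails, which includes $t'/t=1/\sqrt8$. There we know that $\rho$ lies between constant multiples of $T^2\sqrt{\ln(1/T)}$ and $T^2\ln(1/T)$. All statements concern the clean Boltzmann equation with a bare interaction. Vertex renormalization and ordering instabilities lie outside this model.
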